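\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PM}{\mathsf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eqdef}{\coloneqq}

\begin{document}

\begin{center}
	\Large\textsc{On the Existence of a Universal Bootstrap}
\end{center}
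\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\footnotesize\textsc{Abstract.} This paper determines when the sampling law of a statistic can be estimated, and shows that one resampling scheme succeeds in all such cases. The data are exchangeable, e.g., a sample that is i.i.d.\ given a common shock, a network, or a multiway array, and the statistic is an arbitrary symmetric function of $m$ units. We call it estimable if some procedure, which may know the data-generating process, recovers its centered law when the units are drawn from large finite populations. We construct a single bootstrap that is conditionally consistent for every estimable statistic. It uses $(1+\epsilon)m$ units, for any fixed $\epsilon>0$, and has no further tuning parameters. Apart from tightness and anti-concentration at some unknown scale, it requires no moments, smoothness, or limit law. The result rests on a convolution theorem: a statistic is estimable if and only if it is asymptotically the sum of a Gaussian variable determined by the population and a variable independent of the population. The second summand need not be Gaussian.

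\medskip
\noindent\textsc{Keywords.} Bootstrap consistency; Common shocks; Convolution theorem; Exchangeable arrays; Finite populations; Networks.}
\end{quote}

\section{Introduction}

If the observations share a common shock, the natural target of resampling is the law of a statistic given that shock. \citet{K26} develops a theory of bootstrap consistency for this target in which the laws need not converge and the dimension may change with the sample size. Its conditions are sufficient, and they are verified by comparing the statistic and its resampled version with a third sequence, usually obtained from a low-order expansion. Two questions precede any such verification. For which statistics can the sampling law be estimated at all? Is there one resampling scheme that works for all of them?

The standard schemes are not universal. The bootstrap of \citet{E79} fails in regressions whose dimension is proportional to the sample size. \citet{EP18}, whose corrections depend on the model, suggest that a universal method may be difficult to obtain there. Subsampling \citep{PR94} needs the statistic to have the same limit on $o(n)$ units as on $n$ units. In these regressions a small subsample does not even determine the estimator, and in a network of bounded average degree it consists mostly of isolated nodes. For some statistics, such as the mean of a two-way array, no method is uniformly consistent \citep{M21}.

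We answer both questions for arbitrary statistics of exchangeable data. Some uniformity is needed to pose the first one, since for a single data-generating process the true law is itself a consistent estimator. We ask that the law can be estimated when the $m$ units entering the statistic are drawn from a population of $Km$ units, for all large $K$. The competing estimator may know the process that generated the population and may observe any fixed proportion of it short of the whole. Our main result, Theorem \ref{thm:main}, states that the following are equivalent:
\begin{enumerate}[label=(\alph*)]
	\item Some such estimator recovers the centered law of the statistic.
	\item Given the population, the statistic asymptotically has a nonrandom law shifted by a Gaussian variable.
	\item One explicit bootstrap, which only evaluates the statistic on subsets of $(1+\epsilon)m$ units, is consistent for finite and infinite populations alike.
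\end{enumerate}
This bootstrap convolves the histogram of the subsample values with a Gaussian law, whose variance is found by extrapolating in the size of the population.

Characterizations of bootstrap consistency are known for linear statistics \citep{GZ90,M92} and, for a given scheme, in terms of the joint law of its replicates \citep{BK19}. The closest precedent for the equivalence of (a) and (b) is \citet{B97}, who relates the parametric bootstrap in locally asymptotically normal models to the convolution theorem of \citet{H70}. Here there is no parametric model or tangent space, and the Gaussian component can come from interactions of any order. \citet{PZ96} study general substitution estimators, whose resampling distribution has to be adapted to the problem. The histogram of large subsamples was analyzed by \citet{W90}. Extrapolation has a long history in resampling \citep{CS94,BGZ97}, and the overlap of subsamples underlies the variance estimators of \citet{ES81}, \citet{H97}, and \citet{XZS22}. For networks and arrays, see \citet{DDG21}, \citet{GS22}, and \citet{LS23}. To our knowledge, no resampling method has previously been shown to be consistent whenever any estimator is.

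The result has three limitations. It concerns the law of the statistic about its own center, and so does not remove a bias. It is asymptotic, and we give no rate. Finally, the statistic is evaluated on a fraction $\lambda<1$ of the sample. The full-sample statistic is covered if its law is continuous in the sample size and $\lambda$ tends to one slowly (Corollary \ref{cor:full}).

Section \ref{sec:pop} defines estimability and proves the convolution theorem. Section \ref{sec:boot} constructs the bootstrap and establishes its universality and conditional coverage. Section \ref{sec:stable} gives a criterion for estimability in terms of the influence of one unit, and Section \ref{sec:ex} contains examples.

\subsection*{Preliminaries}
Let $[k]\eqdef\{1,\dots,k\}$. For a law $F$ on $\R$, we write $\widehat F$ for its characteristic function and $F^{-}$ for its quantile function. The Kolmogorov distance is $\dK$, and a normal law $\ND(b,v)$ may have $v=0$. The \emph{center} of $F$ is its interquartile mean,
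\[
	c(F)\eqdef 2\int_{1/4}^{3/4}F^{-}(u)\,du,
\]
and $F^{\circ}$ is the translate of $F$ with center zero. The map $c$ is affine equivariant and weakly continuous, and it gives the point of symmetry of a symmetric law. Convergence of random probability measures refers to the weak topology.

For each $n$, let $U_B$ be independent random elements indexed by the finite sets $B\subset\N$. The element $U_{\varnothing}$ is the common shock and generates the $\sigma$-algebra $\C_n$. The others are uniform on $[0,1]$. The data on a finite set $A$ of units are measurable with respect to $\G(A)\eqdef\sigma(U_B:B\subset A)$. Let $m=m_n\to\infty$. For $|S|=m$, the statistic $T_n(S)$ is a real measurable function of $(U_B)_{B\subset S}$ that is invariant under relabeling of the units, and $T_n\eqdef T_n([m])$. By the Aldous--Hoover--Kallenberg theorem \citep[Theorem 7.22]{Ka05}, every symmetric statistic of a jointly exchangeable array has such a representation. This includes conditionally i.i.d.\ samples, vertex-exchangeable networks, and square multiway arrays. All of these objects may change arbitrarily with $n$. Except in Corollary \ref{cor:cond}, \emph{the shock is held fixed}, so that $\PM$ and $\E$ are conditional on its value.

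Let $\E_i$ integrate out all $U_B$ with $i\in B$, and let $D_i\eqdef 1-\E_i$. These are commuting orthogonal projections. A square integrable $\G(A)$-measurable $H$ has the orthogonal (Hoeffding) decomposition $H=\sum_{J\subset A}H_J$, where $H_J\eqdef\prod_{i\in J}D_i\prod_{i\in A\setminus J}\E_iH$. It follows that
\begin{equation}\label{eq:ES}
	\Var H\le\sum_{i\in A}\E|D_iH|^2 .
\end{equation}
If $H$ is symmetric in the units of $A=[N]$, then $\E|H_J|^2$ depends only on $|J|$, and hence
\begin{equation}\label{eq:drop}
	\Var\big(\E[H\mid\G([k])]\big)\le(k/N)\Var H .
\end{equation}

\section{Conditional Laws in Finite Populations}\label{sec:pop}

\subsection{Estimability}
If $m$ units are drawn without replacement from a population $A$, the law of the statistic given the population is
\[
	Q_n(A)\eqdef\binom{|A|}{m}^{-1}\sum_{S\subset A,\,|S|=m}\delta_{T_n(S)} .
\]
Let $Z_t(A)$ be its characteristic function at $t$ and $L_n(A)\eqdef c(Q_n(A))$. For a sampling fraction $q\in(0,1]$, put $N_q\eqdef\lceil m/q\rceil$ and $Q_{n,q}\eqdef Q_n([N_q])$. The infinite population corresponds to $Q_{n,0}$, the law of $T_n$, whose center is denoted by $\theta_n$.

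\begin{assumption}\label{as:tight}
For some $a_n>0$, the laws of $(T_n-\theta_n)/a_n$ are tight, and their weak limit points have no atoms.
\end{assumption}

This is the asymptotic tightness and equicontinuity of \citet{K26}. The scale $a_n$ is unknown. All our definitions are affine equivariant, so in the proofs we take $a_n=1$ and $\theta_n=0$. The present section uses only the tightness.

\begin{definition}\label{def:est}
The statistic is \emph{estimable at} $q\in(0,1)$ if, for some $\gamma<1$, there are $\G([\lfloor\gamma N_q\rfloor])$-measurable random laws $\widetilde Q_n$ such that $\dK(\widetilde Q_n,Q_{n,q}^{\circ})\to0$ in probability. It is \emph{estimable} if the set of such $q$ has an accumulation point in $[0,1)$.
\end{definition}

For example, it suffices to treat $q=1/K$ for all large integers $K$. The estimator may depend on $q$, on the model, and on the shock, and it may use the latent variables. The population is a second common shock, which leaves the marginal law of the sample unchanged. For i.i.d.\ data, it perturbs the distribution by an amount of order $(q/m)^{1/2}$ in every direction. Definition \ref{def:est} is therefore a model-free form of local uniformity.

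We record two identities. By exchangeability, $Q_n([N])$, $N\ge m$, is a reverse martingale with mean $Q_{n,0}$. Moreover, the Hoeffding component of $e^{\ii tT_n(S)}$ indexed by $J$ is the same for all $S\supset J$. Thus,
\begin{equation}\label{eq:second}
	\E|Z_t([N])|^2=\sum_{j=0}^{m}w_{n,j}(t)\binom mj\Big/\binom Nj,
\end{equation}
where $w_{n,j}(t)\ge0$ is the total squared norm of the components with $|J|=j$, and $\sum_jw_{n,j}(t)=1$.

\subsection{Analyticity in the sampling fraction}
We next show that all the mixed moments of $Z_t$, and not only \eqref{eq:second}, are asymptotically analytic in the sampling fraction.

Let $\phi_1,\dots,\phi_r$ be symmetric complex functions of $m$ units with $|\phi_a|\le1$, and let $S_1,\dots,S_r$ be sets of size $m$. For $\alpha\subset[r]$ with $|\alpha|\ge2$, let $k_\alpha$ be the number of units that belong to $S_a$ exactly for $a\in\alpha$. A unit that belongs to only one of the sets is called \emph{private}. The moment $\E\prod_a\phi_a(S_a)$ depends only on $k=(k_\alpha)$, and we denote it by $\Psi(k)$. Let $\nabla_\alpha\Psi(k)\eqdef\Psi(k+e_\alpha)-\Psi(k)$, where $e_\alpha$ is the unit vector.

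\begin{lemma}\label{lem:diff}
Suppose that under the counts $k$ each set has at least $K\ge2j$ private units. Then, for any $\alpha_1,\dots,\alpha_j$,
\[
	|\nabla_{\alpha_1}\cdots\nabla_{\alpha_j}\Psi(k)|\le(2\cdot4^{r}j/K)^{j}.
\]
\end{lemma}

\begin{proof}
Choose sets with counts $k+\sum_{i\le j}e_{\alpha_i}$ such that each unit $i\in[j]$ belongs to $S_a$ exactly for $a\in\alpha_i$. The set $V_a$ of private units of $S_a$ has at least $K-j$ elements. Let $f_a\eqdef\prod_{i\in V_a}\E_i\phi_a(S_a)$. Replacing a shared unit with private ones amounts to integrating it out of each factor separately. Therefore, for $I\subset[j]$,
\[
	\Psi\Big(k+\sum_{i\in I}e_{\alpha_i}\Big)=\E\prod_{a}\Big(\prod_{i\in[j]\setminus I}\E_if_a\Big).
\]
Insert $1=\E_i+D_i$ in each factor for $i\in I$, and take the alternating sum over $I$. The result is the sum, over all choices of nonempty $\beta_i\subset\alpha_i$, $i\in[j]$, of the terms
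\[
	\E\prod_ah_a,\qquad h_a\eqdef\prod_{i\in I_a}D_i\prod_{i\in[j]\setminus I_a}\E_if_a,\qquad I_a\eqdef\{i:a\in\beta_i\}.
\]
A term in which some $\beta_i$ is a singleton vanishes, as one sees by applying $\E_i$. There remain at most $2^{rj}$ terms, each with $p_i\eqdef|\beta_i|\ge2$ for all $i$. Fix one of them and relabel the units so that $p_1\le\dots\le p_j$.

Let $Y_i$ collect the variables $U_B$ with $\min(B\cap[j])=i$, and fix the variables with $B\cap[j]=\varnothing$. The $Y_i$ are independent, and $h_a$ depends on $Y_i$ only if $i\in I_a$. Applying H\"older's inequality in $Y_1$, then in $Y_2$, and so on, we bound the term by $\prod_a\|h_a\|_a$. Here, $\|\cdot\|_a$ is the iterated norm obtained by taking the $L^{p_i}$ norm in $Y_i$, $i\in I_a$, in increasing order of $i$.

To bound this norm, let $J$ consist of the $l$ smallest elements of $I_a$. The function
\[
	\chi\eqdef\prod_{i\in I_a\setminus J}D_i\prod_{i\in[j]\setminus I_a}\E_i\,\phi_a(S_a)
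\]
is bounded by $2^j$ and symmetric in the units of $J\cup V_a$. When the $U_B$ with $B\cap(J\cup V_a)=\varnothing$ are fixed, $h_a$ is one of $\binom{|V_a|+l}{l}\ge(K/2j)^l$ orthogonal components of $\chi$ that have equal norms. Among the variables on which $h_a$ depends, those whose index meets $J$ are precisely those in $Y_i$, $i\in J$. Hence, the $L^2$ norm of $h_a$ in $(Y_i)_{i\in J}$ is at most $2^j(2j/K)^{l/2}$, uniformly in the other variables.

This bounds the iterated norm whose reciprocal exponents are $(\frac12,\dots,\frac12,0,\dots,0)$. The vector $(1/p_i)_{i\in I_a}$ is nonincreasing with entries in $[0,\frac12]$, so it is a convex combination of such vectors. By H\"older's inequality, an iterated norm is log-convex in its reciprocal exponents. Consequently,
\[
	\|h_a\|_a\le2^j(2j/K)^{\sum_{i\in I_a}1/p_i}.
\]
Since $\sum_a\sum_{i\in I_a}1/p_i=j$, each term is at most $2^{rj}(2j/K)^j$.
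\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $\{T_n\}$ is tight. Every subsequence has a further subsequence along which the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
	\item If $m/N_n\to q\in[0,1)$, then $Q_n([N_n])$ converges in distribution to a random probability measure $Q_q$. Its law depends only on $q$ and is weakly continuous in $q$, and $Q_0=\lim_nQ_{n,0}$ is nonrandom.
	\item For rational $t_1,\dots,t_r$, the map $q\mapsto\E\prod_a\widehat Q_q(t_a)$ is real-analytic on $[0,1)$, including at zero.
	\item For $t\in\R$, $R_t(q)\eqdef\E|\widehat Q_q(t)|^2=\sum_{j\ge0}w_j(t)q^j$, where $w_j(t)\ge0$ and $\sum_jw_j(t)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_n$ correspond to $\phi_a=e^{\ii t_aT_n}$, and let $\mathcal D$ be the convex set of $x=(x_\alpha)\ge0$ with $\sum_{\alpha\ni a}x_\alpha<1$ for all $a$. On the part of $\mathcal D$ where these sums are at most $1-\delta$, Lemma \ref{lem:diff} bounds the difference quotients of order $j$ of $x\mapsto\Psi_n(\lfloor mx\rfloor)$, with step $1/m$, by $(Cj/\delta)^j$ for large $n$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which these functions and all their difference quotients converge locally uniformly on $\mathcal D$, for every $r$ and all rational $t_a$. Each limit $\Psi_\infty$ is smooth, and its derivatives satisfy the same bounds. As $j^j\le e^jj!$, it agrees with its Taylor series near every point of $\mathcal D$.

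We have $\E\prod_aZ_{t_a}([N_n])=\E\Psi_n(k)$, where $k$ now holds the counts of $r$ independent uniform $m$-subsets of $[N_n]$. Each $k_\alpha$ is a sum of negatively correlated indicators, so that
\[
	k_\alpha/m\to x_\alpha(q)\eqdef q^{|\alpha|-1}(1-q)^{r-|\alpha|}
\]
in probability. The limiting fraction of private units is $(1-q)^{r-1}>0$, and thus $x(q)\in\mathcal D$. Therefore, the moments converge to $\Psi_\infty(x(q))$, which is analytic in $q$ and factorizes at $q=0$. The random measures $Q_n([N_n])$ are tight because their means are, and the law of a random measure is determined by these moments. This proves (a) and (b). For (c), pass to the limit in \eqref{eq:second} along a further subsequence on which each $w_{n,j}(t)$ converges, using $\binom mj/\binom Nj\le(m/N)^j$.
\end{proof}

\begin{lemma}\label{lem:shape}
Consider a subsequence as in Lemma \ref{lem:limit}.
\begin{enumerate}[label=\textup{(\alph*)}]
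	\item $Q_q^{\circ}$ is a.s.\ constant if and only if $\prod_a\widehat Q_q(t_a)$ is a.s.\ constant for all rational $t_1,\dots,t_r$ with $\sum_at_a=0$.
	\item If the statistic is estimable, then $Q_q^{\circ}$ is a.s.\ constant for every $q\in[0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) These products are invariant under translations. Conversely, if $\xi_1,\xi_2,\ldots$ are i.i.d.\ with law $F$, the products determine the law of the sequence $(\xi_a-\xi_1)_{a\ge2}$. The empirical measures of this sequence converge to a translate of $F$, so the products determine $F^{\circ}$.

(b) Suppose that the statistic is estimable at $q$. For $t_a$ as in (a), let $H_n\eqdef\prod_aZ_{t_a}([N_q])$, and let $\widetilde H_n$ be the same product for $\widetilde Q_n$. By tightness, $\widetilde H_n-H_n\to0$ in probability, and hence in $L^2$. As $H_n$ is symmetric, \eqref{eq:drop} gives
\[
	(1-\gamma)\Var H_n\le\E\big|H_n-\E[H_n\mid\G([\lfloor\gamma N_q\rfloor])]\big|^2\le\E|H_n-\widetilde H_n|^2\to0 .
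\]
Thus, $\Var\prod_a\widehat Q_q(t_a)=0$ on a set of $q$ with an accumulation point in $[0,1)$. This variance is analytic in $q$ by Lemma \ref{lem:limit}(b), so it vanishes identically.
\end{proof}

\subsection{A convolution theorem}
When the shape of the conditional law is nonrandom, only its center varies with the population. The next result shows that the center must be Gaussian. The main idea is that the union of several independent subpopulations is again a population. A large move of its center would have to be shared by all of the subpopulations, and their independence makes this too unlikely.

\begin{theorem}\label{thm:conv}
Consider a subsequence as in Lemma \ref{lem:limit}, and suppose that $Q_q^{\circ}=F_q$ a.s.\ for a nonrandom $F_q$ and every $q\in[0,1)$. Then $c(Q_q)\sim\ND(b(q),v(q))$, where $v$ is nondecreasing and analytic on $[0,1)$, $b(0)=v(0)=0$, and
\begin{equation}\label{eq:conv}
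	F_q=F_p*\ND\big(b(p)-b(q),\,v(p)-v(q)\big),\qquad0\le q\le p<1 .
\end{equation}
If $F_0$ has no atoms, then neither does any $F_q$.
\end{theorem}

\begin{proof}
Let $\psi_q\eqdef\widehat F_q$. By Lemma \ref{lem:limit}(a), $q\mapsto F_q$ is continuous. Pass to a further subsequence along which the centers $L_n([N_q])$, for rational $q\in(0,1)$, converge jointly in distribution to a process $(L_q)$. Until Step 4 all fractions are rational. Let $\F_q\eqdef\sigma(L_u:u\le q)$. Since $Z_t([N_q])=\psi_q(t)e^{\ii tL_n([N_q])}+o_{\PM}(1)$, the reverse martingale property yields
\begin{equation}\label{eq:mart}
	\psi_p(t)\,\E\big[e^{\ii t(L_p-L_q)}\mid\F_q\big]=\psi_q(t)\quad\text{for }q<p,\qquad\psi_p(t)\,\E e^{\ii tL_p}=\psi_0(t).
\end{equation}
Choose $t_0>0$ with $|\psi_0|\ge1/2$ on $[-t_0,t_0]$. Then $|\psi_p|\ge1/2$ on this interval for all $p$.

Fix $\bar q<1$ and let $\epsilon\eqdef(1-\bar q)^4/8$. Choose $y$ such that $F_u(\{|x|\ge y\})\le\epsilon$ for all $u\le\bar q$. By \eqref{eq:mart}, the conditional law of $L_p-L_q$, convolved with $F_p$, equals $F_q$. Hence,
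\begin{equation}\label{eq:tail}
	\PM(|L_p-L_q|>2y\mid\F_q)\le2\epsilon\quad\text{a.s.},\qquad q<p\le\bar q .
\end{equation}

We use the following coupling. Let $0<q<q'<p\le1$ and $k\ge1$ satisfy
\begin{equation}\label{eq:union}
	(1-q/p)^k>1-q/q' .
\end{equation}
Let $B_1,\dots,B_k$ be independent uniform subsets of $A\eqdef[N_q]$ of size $N_p$, independent of the data. The fraction of $A$ covered by their union tends in probability to $1-(1-q/p)^k<q/q'$. Thus, with probability tending to one, the union has at most $N_{q'}$ elements. We condition on this event, which changes all probabilities by $o(1)$, and add uniformly chosen elements of $A$ to obtain a set $B$ of size $N_{q'}$. The construction is invariant under permutations of $A$. Therefore, for each $a$, the pair $B_a\subset B$ is uniformly distributed over the nested pairs of these sizes.

\smallskip
\noindent\emph{Step 1: large increments are negligible.} Let $q<q'\le\bar q$ with $h\eqdef1-q/q'<1-\bar q$, and let $k$ be the largest integer with $(1-\bar q)^k>h$. Then \eqref{eq:union} holds with $p=1$, in which case the $B_a$ have $m$ elements. Given the data and $B$, each $T_n(B_a)$ has law $Q_n(B)$. By Markov's inequality, with conditional probability at least $1-2\epsilon-o_{\PM}(1)$, at least half of the indices $a$ satisfy $|T_n(B_a)-L_n(B)|<y$. On the event $\{|L_n(B)-L_n(A)|>2y\}$, these indices satisfy $|T_n(B_a)-L_n(A)|\ge y$. Before the conditioning on the union, the $T_n(B_a)$ are i.i.d.\ with law $Q_n(A)$ given the data. Hence, the last inequality holds for at least half of the indices with probability at most $2^k\epsilon^{k/2}+o(1)$. It follows that
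\[
	\PM(|L_{q'}-L_q|>2y)\le2(4\epsilon)^{k/2}\le2(1-\bar q)^{2k}\le2h^2/(1-\bar q)^2 .
\]
In particular, for $0<q<p\le\bar q$ and the partition $u_j\eqdef q+j(p-q)/M$ of $[q,p]$,
\begin{equation}\label{eq:jumps}
	\sum_{j=1}^{M}\PM(|L_{u_j}-L_{u_{j-1}}|>2y)\to0\qquad\text{as }M\to\infty .
\end{equation}

\smallskip
\noindent\emph{Step 2: the increments are independent.} Let $\xi\eqdef L_p-L_q$. For $z>0$, let $\pi$ be the probability that $|L_{u_j}-L_q|>z$ for some $j$. Applying \eqref{eq:tail} at the first such $j$, and using \eqref{eq:jumps} to bound the overshoot, we obtain
\[
	\PM(|\xi|>z-2y)\ge(1-2\epsilon)\pi,\qquad\PM(|\xi|>z+4y)\le2\epsilon\pi+o(1)
\]
as $M\to\infty$. Thus, $\PM(|\xi|>z+4y)\le\frac13\PM(|\xi|>z-2y)$, and $\xi$ has an exponential moment. Its law is therefore the only one whose characteristic function equals $\psi_q/\psi_p$ on $[-t_0,t_0]$. By \eqref{eq:mart}, the conditional law of $\xi$ given $\F_q$ has this property a.s. Hence, $\xi$ is independent of $\F_q$.

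The increments over the partitions form a null array, because $\psi_{u_{j-1}}/\psi_{u_j}\to1$ on $[-t_0,t_0]$ uniformly in $j$. Consequently, $\xi$ is infinitely divisible, and its L\'evy measure $\nu_{q,p}$ is the vague limit, away from zero, of the sums of the laws of these increments \citep[Chapter 15]{Ka02}. By \eqref{eq:jumps}, $\nu_{q,p}$ is carried by $[-2y,2y]$. For some $\sigma\ge0$ and $C<\infty$ and all $s\in\R$, we thus have
\begin{equation}\label{eq:cgf}
	\Lambda_{q,p}(s)\eqdef\ln\E e^{s(\xi-\E\xi)}=\frac{\sigma^2s^2}{2}+\int(e^{sx}-1-sx)\,\nu_{q,p}(dx)\le Cs^2e^{2y|s|}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the L\'evy measure vanishes.} Let $q<q'<p\le\bar q$ and $k$ satisfy \eqref{eq:union}. Before the conditioning on the union, the variables $\xi_{n,a}\eqdef L_n(B_a)-L_n(A)$ are i.i.d.\ given the data, with a conditional law $\mu_n$. Since the conditional mean of $Z_t(B_a)$ is $Z_t(A)$, we have $\widehat\mu_n(t)\to\psi_q(t)/\psi_p(t)$ in probability for $|t|\le t_0$. The random measures $\mu_n$ are tight, so the uniqueness in Step 2 implies that they converge in probability to the law of $L_p-L_q$.

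Let $(\zeta,\xi_1,\dots,\xi_k)$ be a limit point in distribution of $(L_n(B)-L_n(A),\xi_{n,1},\dots,\xi_{n,k})$. Then the $\xi_a$ are i.i.d., and each pair $(\zeta,\xi_a)$ is distributed as $(L_{q'}-L_q,L_p-L_q)$. After subtracting the means, Step 2 gives $\E[\xi_1+\dots+\xi_k\mid\zeta]=k\zeta$. By Jensen's inequality,
\begin{equation}\label{eq:key}
	\Lambda_{q,q'}(ks)\le k\Lambda_{q,p}(s),\qquad s\in\R .
\end{equation}
If $\nu_{q,q'}$ charged $\{|x|>x_0\}$ for some $x_0>2y/k$, the left-hand side would grow at least as fast as $e^{kx_0|s|}$ in one direction, contradicting \eqref{eq:cgf}. Hence, $\nu_{q,q'}$ is carried by $[-2y/k,2y/k]$.

Any interval $[q_1,q_2]\subset(0,p)$ can be divided into finitely many intervals $[q,q']$ that satisfy \eqref{eq:union}, and L\'evy measures add over the pieces. Thus, $\nu_{q_1,q_2}$ is carried by $[-2y/k,2y/k]$ for every $k$, and so it is zero. As $\bar q$ is arbitrary, all the increments of $(L_q)$ are Gaussian.

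\smallskip
\noindent\emph{Step 4: conclusion.} By \eqref{eq:mart}, $L_q\to0$ in probability as $q\to0$, so each $L_p$ is Gaussian. By continuity, $c(Q_p)\sim\ND(b(p),v(p))$ and $\psi_0(t)=\psi_p(t)e^{\ii tb(p)-t^2v(p)/2}$ for all real $p\in[0,1)$. In particular,
\begin{equation}\label{eq:Rv}
	R_t(p)=|\psi_p(t)|^2=|\psi_0(t)|^2e^{t^2v(p)} .
\end{equation}
Taking $t=t_0$, we see from Lemma \ref{lem:limit}(c) that $v$ is nondecreasing and analytic, and \eqref{eq:conv} follows. Finally, either $v\equiv0$, and then $F_q=F_0$, or $v$ is strictly increasing, and then each $F_q$ has a nondegenerate Gaussian factor.
\end{proof}

\begin{remark}\label{rem:extremes}
(1) The case $v\equiv0$ means that $w_j(t)=0$ for all $j\ge1$ and all $t$. This is noise sensitivity in the sense of \citet{BKS99}: the values of the statistic on overlapping samples are asymptotically independent. The law $F_0$ is then unrestricted.

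(2) At the other extreme, suppose that replacing a fraction $\delta$ of the units changes $T_n$ by an amount that vanishes in probability as $n\to\infty$ and then $\delta\to0$. Then $F_q$ tends to $\delta_0$ as $q\to1$, and \eqref{eq:conv} shows that $F_0$ is Gaussian. For such statistics, a non-Gaussian limit rules out every estimator in Definition \ref{def:est}.
\end{remark}

\section{Universal Bootstrap}\label{sec:boot}

\subsection{Setup}
We observe the units $1,\dots,n$, where $m/n\to\lambda\in(0,1)$. By Theorem \ref{thm:conv}, the histogram $Q_n([n])$ of the subsample values lacks only a Gaussian factor. Its variance can be read from \eqref{eq:Rv} once $R_t$ is known near zero. The sample reveals $R_t$ on $(\lambda,1)$, since its subsets can act as populations, and Lemma \ref{lem:limit}(c) permits extrapolation. This leads to the following procedure.
\begin{enumerate}[label=\arabic*.]
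	\item Let $t_n^{*}\eqdef\inf\{t>0:|Z_t([n])|^2\le1/2\}$.
	\item For $m<k\le n$, let $R_n^{*}(k)$ be the average of $|Z_{t_n^{*}}(A)|^2$ over all $A\subset[n]$ with $|A|=k$. Equivalently, it is the resampling mean of $\cos\big(t_n^{*}(T_n(S)-T_n(S'))\big)$, where $A$ is drawn from the sample, and $S$ and $S'$ are drawn independently from $A$.
	\item Let $r_n^{*}$ be a measurable minimizer of $\sum_{m<k\le n}(R_n^{*}(k)-r(m/k))^2$ over the polynomials $r$ of degree at most $n$ whose coefficients are nonnegative and sum to at most one.
	\item For $0\le q\le m/n$, set
	\[
		v_n^{*}(q)\eqdef\frac{1}{(t_n^{*})^{2}}\ln\frac{r_n^{*}(m/n)}{r_n^{*}(q)},\qquad Q_{n,q}^{*}\eqdef Q_n([n])*\ND(0,v_n^{*}(q)).
	\]
\end{enumerate}
We put $v_n^{*}(q)\eqdef0$ if $t_n^{*}=\infty$ or $r_n^{*}(q)=0$. The procedure is affine equivariant, and it uses nothing but the values $T_n(S)$, $S\subset[n]$. The choice $q=0$ estimates the usual sampling law.

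\subsection{Consistency}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as:tight} holds and $m/n\to\lambda\in(0,1)$. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
	\item The statistic is estimable.
	\item Every subsequence has a further subsequence along which, for each $q\in(0,1)$, the law of $(T_n-\theta_n)/a_n$ given the population $[N_q]$ converges in distribution to $F_q*\delta_{L_q}$, where $F_q$ is nonrandom and $L_q$ is Gaussian.
	\item For every $q\in[0,\lambda)$,
	\[
		\dK\big((Q_{n,q}^{*})^{\circ},\,Q_{n,q}^{\circ}\big)\to0\quad\text{in probability.}
	\]
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a) $\Rightarrow$ (b) follows from Lemma \ref{lem:shape} and Theorem \ref{thm:conv}. Also, (c) implies that the statistic is estimable at each $q\in(0,\lambda)$, because $n/N_q\to q/\lambda<1$.

\smallskip
\noindent(b) $\Rightarrow$ (c) It suffices to argue along a subsequence on which (b) and Lemma \ref{lem:limit} hold, so that Theorem \ref{thm:conv} applies. We have $Q_n([n])^{\circ}\to F_\lambda$ in probability, and hence $|Z_t([n])|^2\to R_t(\lambda)$ in probability, uniformly on compact sets of $t$. Since $F_\lambda$ has no atoms, Wiener's lemma gives $\inf_tR_t(\lambda)=0$. Therefore, there are $0<t_1<t_2<\infty$ such that
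\begin{equation}\label{eq:tstar}
	\PM(t_1\le t_n^{*}\le t_2)\to1\qquad\text{and}\qquad R_{t_n^{*}}(\lambda)\to1/2\quad\text{in probability.}
\end{equation}
Similarly, Lemma \ref{lem:limit}(a) implies that, for each $\delta>0$,
\[
	\max_{(1+\delta)m\le k\le n}\E\sup_{|t|\le t_2}\big||Z_t([k])|^2-R_t(m/k)\big|\to0 .
\]
The same holds with any set of size $k$ in place of $[k]$. As all the terms lie in $[0,1]$, we get
\begin{equation}\label{eq:fit}
	\frac1n\sum_{m<k\le n}\big|R_n^{*}(k)-R_{t_n^{*}}(m/k)\big|\to0\quad\text{in probability.}
\end{equation}

Pass to a subsequence along which $t_n^{*}\in[t_1,t_2]$ eventually and \eqref{eq:fit} holds, both almost surely, and fix a realization. Take any further subsequence along which $t_n^{*}$ tends to some $t$ and every coefficient of $r_n^{*}$ converges. Then $R_{t_n^{*}}\to R_t$, and $r_n^{*}$ tends to a power series $r$, both uniformly on compact subsets of $[0,1)$. The partial sum of degree $n$ of $R_t$ is admissible in step 3 of the procedure, and by \eqref{eq:fit} its sum of squared residuals is $o(n)$. The same is then true of $r_n^{*}$. This forces $r=R_t$ on $(\lambda,1)$, and hence on $[0,1)$. We conclude that
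\[
	\sup_{0\le q\le m/n}|r_n^{*}(q)-R_{t_n^{*}}(q)|\to0\quad\text{in probability.}
\]

By \eqref{eq:Rv}, $R_t(q)=R_t(\lambda)e^{-t^2(v(\lambda)-v(q))}$, which by \eqref{eq:tstar} is bounded away from zero at $t=t_n^{*}$ with probability tending to one. Thus, $v_n^{*}(q)\to v(\lambda)-v(q)$ in probability. It follows from \eqref{eq:conv} that $(Q_{n,q}^{*})^{\circ}\to F_q$ in probability. Since $Q_{n,q}^{\circ}$ has the same limit and $F_q$ has no atoms, P\'olya's theorem yields (c).
\end{proof}

\begin{remark}
(1) Statements (a) and (b) do not involve $\lambda$. Thus, an estimator that is tailored to the model and observes $1000m$ units succeeds, in the sense of Definition \ref{def:est}, only if the procedure above succeeds with $1.001m$ units. If the statistic is not estimable, then for all $q$ outside a discrete set no estimator is consistent.

(2) The units outside $[m]$ are not wasted. Along a subsequence as in the proof, the estimator $\theta_n^{*}\eqdef c(Q_{n,0}^{*})$ satisfies $(\theta_n^{*}-\theta_n)/a_n\Rightarrow\ND(0,v(\lambda))$ by \eqref{eq:conv}. If $v\not\equiv0$, then $(\theta_n^{*}-\theta_n)/v_n^{*}(0)^{1/2}\Rightarrow\ND(0,1)$, even when $T_n$ is not asymptotically normal.

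(3) A method that exploits prior knowledge, such as a rate of convergence, may be consistent at $q=0$ for a statistic that is not estimable. By Theorem \ref{thm:main}, such a method cannot be adapted to large finite populations.
\end{remark}

We now let the shock be random. Since the procedure does not depend on the model, the theorem can be applied to each realization, and the $\sigma$-algebras $\C_n$ may be unrelated across $n$. Let $c_n^{*}(\alpha)$ denote the $\alpha$-quantile of $(Q_{n,0}^{*})^{\circ}$.

\begin{corollary}\label{cor:cond}
Suppose that $m/n\to\lambda\in(0,1)$ and that, for almost every realization of the shocks, Assumption \ref{as:tight} holds and the statistic is estimable. Then, almost surely, $\PM\big(\dK((Q_{n,0}^{*})^{\circ},Q_{n,0}^{\circ})>\eta\mid\C_n\big)\to0$ for every $\eta>0$, and
\[
	\sup_{\alpha\in(0,1)}\big|\PM(T_n-\theta_n\le c_n^{*}(\alpha)\mid\C_n)-\alpha\big|\to0 .
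\]
\end{corollary}

\begin{proof}
The shock is independent of the other $U_B$, so probabilities in the model with a fixed shock are versions of the conditional probabilities. The first assertion is thus Theorem \ref{thm:main}(c). For the second, we argue as in \citet[Section 3.2]{K26}. When the distance is at most $\eta$, $c_n^{*}(\alpha)$ lies between the quantiles of $Q_{n,0}^{\circ}$ at the levels $\alpha\pm\eta$, taken to be infinite outside $(0,1)$. The coverage error is therefore at most $\eta$, plus the largest atom of $Q_{n,0}$, plus the probability in the first assertion. The largest atom vanishes by Assumption \ref{as:tight}.
\end{proof}

Finally, suppose that the statistic is defined on every number $k\le n$ of units, and let $P_{n,k}$ be its law. For $i\ge2$, let $m(i)\eqdef\lfloor(1-1/i)n\rfloor$.

\begin{corollary}\label{cor:full}
Suppose that, for every large $i$, the statistic on $m(i)$ units satisfies Assumption \ref{as:tight} and is estimable, and that $\lim_{i\to\infty}\limsup_n\dK(P_{n,m(i)}^{\circ},P_{n,n}^{\circ})=0$. If $i_n\to\infty$ slowly enough, then the procedure with $m=m(i_n)$ satisfies $\dK((Q_{n,0}^{*})^{\circ},P_{n,n}^{\circ})\to0$ in probability.
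\end{corollary}

\begin{proof}
Let $e_{n,i}$ be the expectation of this distance when $m=m(i)$. By Theorem \ref{thm:main} and the triangle inequality, $\epsilon_i\eqdef\limsup_ne_{n,i}\to0$. Choose an increasing sequence $n_i$ such that $e_{n,i}\le\epsilon_i+1/i$ for $n\ge n_i$, and take any $i_n\to\infty$ with $n_{i_n}\le n$.
\end{proof}

\section{Stable Statistics}\label{sec:stable}

This section reduces estimability to a law of large numbers. The criterion is in the spirit of the normal approximation method of \citet{C08} and does not require asymptotic linearity. For sets $S$ and $S'$ of size $m$ that contain unit $1$, define the influence of this unit and its covariance across the two samples by
\[
	g(S)\eqdef\sqrt m\,D_1T_n(S)\qquad\text{and}\qquad\Gamma(S,S')\eqdef\E_1[g(S)g(S')].
\]

\begin{lemma}\label{lem:stable}
Suppose that $\Var T_n=1$, $\sup_n\E g(S)^4<\infty$, and $\max_{S,S'}\Var\Gamma(S,S')\to0$. Then $T_n-\E T_n\Rightarrow\ND(0,1)$, and the statistic is estimable.
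\end{lemma}

\begin{proof}
Fix $q\in(0,1)$, and write $N=N_q$ and $Z_t=Z_t([N])$. Let $\E^{*}$ denote the average over the $m$-sets $S$ with $1\in S\subset[N]$, or over independent pairs of them. Then
\begin{equation}\label{eq:split}
	Z_t=(1-m/N)Z_t([N]\setminus\{1\})+(m/N)\E^{*}e^{\ii tT_n(S)} .
\end{equation}
Put $\bar T(S)\eqdef\E_1T_n(S)$, so that $T_n(S)=\bar T(S)+g(S)/\sqrt m$. A Taylor expansion gives $D_1Z_t=O_{L^4}(m^{-1/2})$ and
\[
	D_1Z_t=\ii t(\sqrt m/N)\,\E^{*}\big[e^{\ii t\bar T(S)}g(S)\big]+O_{L^2}(1/m).
\]

Let $Y_t\eqdef\E^{*}e^{\ii t\bar T(S)}$ and $u(S)\eqdef e^{\ii t\bar T(S)}-Y_t$. Since $\E^{*}u=0$, for any constant $\gamma_n$,
\[
	\E_1\big|\E^{*}[u(S)g(S)]\big|^2=\E^{*}\big[u(S)\overline{u(S')}(\Gamma(S,S')-\gamma_n)\big]\le4\E^{*}|\Gamma(S,S')-\gamma_n| .
\]
As in \eqref{eq:second}, $\E\Gamma(S,S')=\sum_jc_j\binom{k-1}{j}/\binom{m-1}{j}$, where $k=|S\cap S'|$, $c_j\ge0$, and $\sum_jc_j=\E g(S)^2$. This expression changes by $O(1/m)$ when $k$ increases by one, provided that $k/m$ stays away from one. As $k/m\to q$ in probability, the last bound tends to zero in $L^1$ for a suitable $\gamma_n$.

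By \eqref{eq:second} and the reverse martingale property, $Z_t-Z_t([N]\setminus\{1\})\to0$ in $L^2$. Hence, \eqref{eq:split} implies that the bounded variable $Y_t-\E_1Z_t$ vanishes in probability. Altogether,
\[
	D_1Z_t=\ii t(\E_1Z_t)(\sqrt m/N)\,\E^{*}g+o_{L^2}(m^{-1/2}).
\]
Let $\sum_at_a=0$ and expand $H\eqdef\prod_aZ_{t_a}=\prod_a(\E_1Z_{t_a}+D_1Z_{t_a})$. The leading parts of the linear terms cancel, and the terms of higher order are $O_{L^2}(1/m)$. Thus, $\E|D_1H|^2=o(1/m)$, and $\Var H\to0$ by \eqref{eq:ES}. By Lemma \ref{lem:shape}(a), Theorem \ref{thm:conv} applies along every subsequence as in Lemma \ref{lem:limit}.

It remains to identify $F_0$. Let $w_j$ be the Hoeffding weights of $T_n$, so that $\sum_jjw_j=\E g(S)^2$. The expected variance of $Q_{n,q}$ equals $\sum_jw_j\big(1-\binom mj/\binom Nj\big)\le(1-m/N)\E g(S)^2$. Therefore, $F_q\Rightarrow\delta_0$ as $q\to1$, and $F_0$ is Gaussian by \eqref{eq:conv}. Burkholder's inequality for the martingale differences $\E[D_iT_n\mid\G([i])]$ bounds the fourth moment of $T_n-\E T_n$, so $F_0$ has unit variance. Consequently, Assumption \ref{as:tight} and statement (b) of Theorem \ref{thm:main} hold.
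\end{proof}

\section{Examples}\label{sec:ex}

The same procedure is used in all the examples. In the first two, the ingredients of the model that may vary with $n$ can be determined by the shock.

\subsection{Networks of bounded average degree}
Let the units carry i.i.d.\ marks $\xi_i$ in an arbitrary Borel space. Given the marks, units $i$ and $j$ are linked independently with probability $\kappa_n(\xi_i,\xi_j)/n$, where $\kappa_n\le K$ is an unknown symmetric kernel. Fix a radius $\rho$, and let $\mathcal B_\rho(i,S)$ be the marked ball around $i$ in the graph induced on $S$. Consider
\[
	W(S)\eqdef\sum_{i\in S}h_n(\mathcal B_\rho(i,S)),\qquad|h_n|\le1,
\]
and assume that $\liminf_nn^{-1}\Var W([n])>0$. Examples include degree frequencies and averages of bounded functions of the outcomes of a node and its neighbors.

Let $\Delta_i(S)\eqdef W(S)-W(S\setminus\{i\})$, so that $D_iW(S)=D_i\Delta_i(S)$. The variable $\Delta_i(S)$ is a function of $\mathcal B_{2\rho}(i,S)$ and is bounded by twice the size of this ball. The sizes of the balls have bounded moments of all orders, by comparison with a branching process. For $i\le m$, $\Delta_i([n])=\Delta_i([m])$ unless $\mathcal B_{2\rho}(i,[n])$ meets $[n]\setminus[m]$, which has probability $O(1-m/n)$. Hence, by \eqref{eq:ES} and the Cauchy--Schwarz inequality,
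\begin{equation}\label{eq:anscombe}
	n^{-1}\Var\big(W([n])-W([m])\big)\le C(1-m/n)^{1/2}.
\end{equation}
In particular, $\Var W([m])$ is of order $n$ when $\lambda$ is close to one.

We apply Lemma \ref{lem:stable} to the standardized $W$. The moment condition holds, and $\Gamma(S,S')$ is a bounded multiple of
\[
	\E_1[\Delta_1(S)\Delta_1(S')]-\E_1\Delta_1(S)\,\E_1\Delta_1(S').
\]
Truncating $\Delta_1$ at a level $M$ changes this expression in $L^2$ by an amount that vanishes as $M\to\infty$, uniformly in $n$, $S$, and $S'$. Now resample the mark and the links of a unit $i\ne1$. The ball around unit $1$ changes only if this unit is linked to a node within distance $2\rho$ of $i$, in the old or the new graph on $(S\cup S')\setminus\{1\}$. Under $\E_1$, this event has probability at most $K/n$ times the number of such nodes. By \eqref{eq:ES}, the variance of the truncated expression is $O(M^4/n)$.

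Thus, $W([m])$ is asymptotically normal and estimable. Together with \eqref{eq:anscombe}, this verifies the conditions of Corollary \ref{cor:full}. The bootstrap therefore estimates the centered law of $W([n])$ from a single network, without knowledge of the kernel or the radius.

\subsection{Regression in proportional dimension}
Let $y_i=x_i^{\top}\beta+\varepsilon_i$, where $x_i\sim\ND(0,\Sigma)$ in $\R^d$ with $\Sigma$ nonsingular, and $\varepsilon_i$ is independent of $x_i$ with a fixed law other than $\delta_0$. Suppose that $m/d$ is a fixed integer larger than one. Let $\widehat\beta(S)$ minimize $\sum_{i\in S}\ell(y_i-x_i^{\top}b)$, where $\ell\in C^2$ is minimized at zero, $|\ell'|\le1$, and $0<\ell''\le1$. Take $T_n(S)=u^{\top}\widehat\beta(S)$ for some $u\ne0$. After a linear change of variables and rescaling, $\Sigma=I_d$ and $\|u\|=1$.

Let $q=1/K$, and let $e_a\eqdef\widehat\beta(S_a)-\beta$ for independent uniform $m$-subsets $S_a$ of $[Km]$. \citet[Section 2]{BKo24} show that $\|e_a\|^2\to\sigma^2>0$ and $e_a^{\top}e_{a'}\to\eta\sigma^2$ in probability for $a\ne a'$, where $\eta\in[0,q]$ is a constant. The joint law of the $e_a$ is rotation invariant. Hence, $\theta_n=u^{\top}\beta$, and $(\sqrt d\,u^{\top}e_a)_{a\le r}$ converges to an equicorrelated Gaussian vector. This identifies $Q_q$ as $\ND(L_q,(1-\eta)\sigma^2)$, whose shape is nonrandom, so the statistic is estimable. Corollary \ref{cor:cond} then gives asymptotically exact confidence intervals for $u^{\top}\beta$.

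\subsection{Non-Gaussian limits}
Link each pair of units independently with probability $1/m$, and let $T_n(S)$ be $m^{-2/3}$ times the size of the largest component of the graph on $S$. Its limit $F$ is a continuous law on $(0,\infty)$ \citep{A97,P01}. If the links are resampled independently with a fixed positive probability, the old and the new values are asymptotically independent \citep{LP22}. Thus, the Fourier--Walsh weight of $e^{\ii tT_n}$ on nonempty sets of at most $l$ links vanishes for every $l$. A Hoeffding component indexed by $j$ units involves at most $j^2$ links, so $w_{n,j}(t)\to0$ for each $j\ge1$. By \eqref{eq:second}, the statistic is estimable with $v\equiv0$.

Now add $m^{-1/2}\sum_{i\in S}\xi_i$, where the $\xi_i$ are i.i.d.\ standard normal and independent of the graph. By this independence, replacing the graph factor in $Z_t([N_q])$ with its mean causes a mean square error of at most $\sum_{j\ge1}w_{n,j}(t)q^j\to0$. Therefore, the conditional law of the sum converges in distribution to $F*\ND(L_q,1-q)$ with $L_q\sim\ND(0,q)$. Both factors in Theorem \ref{thm:conv} are then nontrivial, and the bootstrap recovers the non-Gaussian law $(F*\ND(0,1))^{\circ}$.

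In contrast, consider the two-way array $\xi_i\zeta_j$ with independent standard normal factors, and let $T_n(S)=m^{-1}\sum_{i,j\in S}\xi_i\zeta_j$. This statistic is insensitive to replacing a small fraction of the units, and its law is that of a product of two normal variables. By Remark \ref{rem:extremes}(2), it is not estimable. This is the finite-population counterpart of the impossibility result of \citet{M21}.

\begin{thebibliography}{99}\small

\bibitem[Aldous(1997)]{A97} Aldous, D., 1997. Brownian excursions, critical random graphs and the multiplicative coalescent. Ann. Probab. 25, 812--854.

\bibitem[Bellec and Koriyama(2024)]{BKo24} Bellec, P. C., Koriyama, T., 2024. Asymptotics of resampling without replacement in robust and logistic regression. arXiv:2404.02070.

\bibitem[Benjamini et~al.(1999)]{BKS99} Benjamini, I., Kalai, G., Schramm, O., 1999. Noise sensitivity of Boolean functions and applications to percolation. Publ. Math. IH\'ES 90, 5--43.

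\bibitem[Beran(1997)]{B97} Beran, R., 1997. Diagnosing bootstrap success. Ann. Inst. Statist. Math. 49, 1--24.

\bibitem[Bickel et~al.(1997)]{BGZ97} Bickel, P. J., G\"otze, F., van Zwet, W. R., 1997. Resampling fewer than $n$ observations: Gains, losses, and remedies for losses. Statist. Sinica 7, 1--31.

\bibitem[B\"ucher and Kojadinovic(2019)]{BK19} B\"ucher, A., Kojadinovic, I., 2019. A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. J. Theoret. Probab. 32, 1145--1165.

\bibitem[Chatterjee(2008)]{C08} Chatterjee, S., 2008. A new method of normal approximation. Ann. Probab. 36, 1584--1610.

\bibitem[Cook and Stefanski(1994)]{CS94} Cook, J. R., Stefanski, L. A., 1994. Simulation-extrapolation estimation in parametric measurement error models. J. Amer. Statist. Assoc. 89, 1314--1328.

\bibitem[Davezies et~al.(2021)]{DDG21} Davezies, L., D'Haultf{\oe}uille, X., Guyonvarch, Y., 2021. Empirical process results for exchangeable arrays. Ann. Statist. 49, 845--862.

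\bibitem[Efron(1979)]{E79} Efron, B., 1979. Bootstrap methods: Another look at the jackknife. Ann. Statist. 7, 1--26.

\bibitem[Efron and Stein(1981)]{ES81} Efron, B., Stein, C., 1981. The jackknife estimate of variance. Ann. Statist. 9, 586--596.

\bibitem[El Karoui and Purdom(2018)]{EP18} El Karoui, N., Purdom, E., 2018. Can we trust the bootstrap in high-dimensions? The case of linear models. J. Mach. Learn. Res. 19(5), 1--66.

\bibitem[Gin\'e and Zinn(1990)]{GZ90} Gin\'e, E., Zinn, J., 1990. Bootstrapping general empirical measures. Ann. Probab. 18, 851--869.

\bibitem[Green and Shalizi(2022)]{GS22} Green, A., Shalizi, C. R., 2022. Bootstrapping exchangeable random graphs. Electron. J. Stat. 16, 1058--1095.

\bibitem[H\'ajek(1970)]{H70} H\'ajek, J., 1970. A characterization of limiting distributions of regular estimates. Z. Wahrsch. Verw. Gebiete 14, 323--330.

\bibitem[Houdr\'e(1997)]{H97} Houdr\'e, C., 1997. The iterated jackknife estimate of variance. Statist. Probab. Lett. 35, 197--201.

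\bibitem[Kallenberg(2002)]{Ka02} Kallenberg, O., 2002. Foundations of Modern Probability, 2nd ed. Springer, New York.

\bibitem[Kallenberg(2005)]{Ka05} Kallenberg, O., 2005. Probabilistic Symmetries and Invariance Principles. Springer, New York.

\bibitem[Kojevnikov(2026)]{K26} Kojevnikov, D., 2026. On the conditional consistency of the bootstrap. arXiv:2611.02243.

\bibitem[Lubetzky and Peled(2022)]{LP22} Lubetzky, E., Peled, Y., 2022. Noise sensitivity of critical random graphs. Israel J. Math. 252, 187--214.

\bibitem[Lunde and Sarkar(2023)]{LS23} Lunde, R., Sarkar, P., 2023. Subsampling sparse graphons under minimal assumptions. Biometrika 110, 15--32.

\bibitem[Mammen(1992)]{M92} Mammen, E., 1992. Bootstrap, wild bootstrap, and asymptotic normality. Probab. Theory Related Fields 93, 439--455.

\bibitem[Menzel(2021)]{M21} Menzel, K., 2021. Bootstrap with cluster-dependence in two or more dimensions. Econometrica 89, 2143--2188.

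\bibitem[Pittel(2001)]{P01} Pittel, B., 2001. On the largest component of the random graph at a nearcritical stage. J. Combin. Theory Ser. B 82, 237--269.

\bibitem[Politis and Romano(1994)]{PR94} Politis, D. N., Romano, J. P., 1994. Large sample confidence regions based on subsamples under minimal assumptions. Ann. Statist. 22, 2031--2050.

\bibitem[Putter and van Zwet(1996)]{PZ96} Putter, H., van Zwet, W. R., 1996. Resampling: Consistency of substitution estimators. Ann. Statist. 24, 2297--2318.

\bibitem[Wu(1990)]{W90} Wu, C. F. J., 1990. On the asymptotic properties of the jackknife histogram. Ann. Statist. 18, 1438--1452.

\bibitem[Xu et~al.(2022)]{XZS22} Xu, T., Zhu, R., Shao, X., 2022. On variance estimation of random forests with infinite-order U-statistics. arXiv:2202.09008.

\end{thebibliography}

\end{document}
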